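\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\lk}{lk}

\title{Knots in $S^1\times S^2$ with non-cyclic finite surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lisca and Rasmussen determined the lens spaces that arise by longitudinal surgery on knots in $S^1\times S^2$, and Baker, Buck, and Lecuona conjectured a classification of the knots involved. We take up both problems for the other spherical $3$--manifolds. Using work of Choe and Park, we extend the first result to all of them. For prism manifolds we then classify the knots themselves, with no assumption on bridge number, tunnel number, or symmetry: outside an explicit exceptional set of prism manifolds, every such knot is a Berge-Gabai knot in a neighborhood of the $(2,1)$--torus knot. No prism manifold with cyclic first homology is exceptional. A family of hyperbolic knots shows that exceptions do occur.
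\end{abstract}

\maketitle

\section{Introduction}

A {\em Berge-Gabai knot} is a homologically essential knot in a solid torus on which some longitudinal surgery gives a solid torus. We count the core among them. These knots are completely classified \cite{berge,gabaiI,gabaiII}. Placed in a Heegaard solid torus of $S^1\times S^2$, they give knots with lens space surgeries.

Baker, Buck, and Lecuona \cite{bbl} described two further families of knots in $S^1\times S^2$ with longitudinal lens space surgeries and conjectured that there are no more. Following work of Cebanu \cite{cebanu}, Greene, Liang, and Luecke \cite{gll} showed that these families account for all homology classes of surgery duals. The literature identifies the knots themselves only under additional hypotheses, such as a simple surgery dual \cite{gll} or winding number at most five \cite{fixed}.

This article concerns surgeries with finite non-cyclic fundamental group, and mainly prism manifolds. For knots in $S^3$, the question of which prism manifolds arise is studied in \cite{prism}. In $S^1\times S^2$ we are able to identify the knots as well as the manifolds. Homeomorphisms may reverse orientation throughout. Notation is collected in Section~\ref{sec:notation}.

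\subsection{Spherical manifolds obtained by surgery on knots in $S^1\times S^2$}

Our starting point is the following theorem.

\begin{thm}[Lisca \cite{lisca} and Rasmussen; see {\cite[Section 1.5]{greene}}, \cite{bbl}]\label{thm:lens}
A lens space is obtained by longitudinal surgery on a knot in $S^1\times S^2$ if and only if it bounds a rational homology ball. Up to homeomorphism these lens spaces are, for integers $m\neq0$ and $d$,
\begin{enumerate}
\item $L(m^2,md+1)$ with $\gcd(m,d)\in\{1,2\}$, and
\item $L(m^2,d(m-1))$ with $d$ an odd divisor of $m-1$ or of $2m+1$.
\end{enumerate}
Each arises from a Berge-Gabai knot in a Heegaard solid torus.
\end{thm}

Write $\mathcal R$ for this set of lens spaces, which includes $S^3$. For coprime $k\geq2$ and $m\geq1$, let $P(k,m)$ be the prism manifold with base orbifold $S^2(2,2,k)$ and first homology of order $4m$.

\begin{thm}\label{thm:realize}
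A spherical $3$--manifold is obtained by longitudinal surgery on a knot in $S^1\times S^2$ if and only if it bounds a rational homology ball, that is, if and only if it is homeomorphic to
\begin{enumerate}
\item a lens space in $\mathcal R$;
\item a prism manifold $P(k,w^2)$ with $L(w^2,k)\in\mathcal R$;
\item the tetrahedral manifold with first homology of order $9$ or $81$; or
\item the icosahedral manifold with first homology of order $49$.
\end{enumerate}
\end{thm}

Choe and Park \cite{choepark} proved that (2)--(4) are exactly the spherical manifolds, other than lens spaces, that bound smooth rational homology balls. The obstruction in Theorem~\ref{thm:realize} is therefore theirs, and we need only exhibit knots. This is done in Section~\ref{sec:knots}.

\subsection{The knots with prism manifold surgeries}

Let $V_0\subset S^1\times S^2$ be a regular neighborhood of the $(2,1)$--torus knot. A {\em Berge-Gabai satellite} is a knot in $S^1\times S^2$ that is, up to homeomorphism, a Berge-Gabai knot in $V_0$. For even $k$ and $w$ coprime to $k$, put
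\[
\lambda(k,w)=\sum_{\substack{0<a<k\\ a \text{ odd}}}(-1)^{\lfloor aw/k\rfloor}.
\]
Up to sign this is the linking number of the two-bridge link with fraction $k/w$. Call $P(k,w^2)$ {\em exceptional} if $w>1$, $k$ is even, and $\lambda(k,w)=\pm1$. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that longitudinal surgery on a knot $J\subset S^1\times S^2$ produces a prism manifold that is not exceptional. Then $J$ is a Berge-Gabai satellite.
\end{thm}

The homology of $P(k,m)$ is cyclic exactly when $k$ is odd, so we obtain:

\begin{cor}
Every knot in $S^1\times S^2$ with a longitudinal surgery to a prism manifold with cyclic first homology is a Berge-Gabai satellite. In particular it is not hyperbolic.
\end{cor}

\begin{remark}
The sum $\lambda(k,w)$ has $k/2$ terms. Grouping them by the value of $\lfloor aw/k\rfloor$ gives $|\lambda(k,w)-\frac{k}{2w}|<w$. So an exceptional manifold has $w$ odd, $k\equiv2\pmod4$, and $k<2w(w+1)$. For each $w$, only finitely many of the infinitely many manifolds in Theorem~\ref{thm:realize}(2) are exceptional.
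\end{remark}

A prism manifold contains a Klein bottle $B$ with solid torus complement. Call a knot or homology class {\em even} or {\em odd} according to its mod $2$ intersection number with $B$. The geometric part of our argument applies to every prism manifold.

\begin{thm}\label{thm:even}
Suppose that longitudinal surgery on $J\subset S^1\times S^2$ produces a prism manifold in which the surgery dual is even. Then $J$ is a Berge-Gabai satellite.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in Section~\ref{sec:braids}, the prism manifold is some $P(k,w^2)$, and $J$ is the core of $V_0$ if $w=1$. If $w>1$ then the surgery dual is even by Lemma~\ref{lem:odd}, and Theorem~\ref{thm:even} applies.
\end{proof}

To prove Theorem~\ref{thm:even} we first find the homology class of the dual knot. If the dual cannot be moved off $B$, then intersecting $B$ with a sphere of $S^1\times S^2$ places an exceptional fiber of the prism manifold in braid position, with one or two strands. We drill out such fibers and finish with the Thurston norm.

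The exceptions in Theorem~\ref{thm:main} cannot simply be dropped.

\begin{prop}\label{prop:hyp}
For each odd integer $q\neq1$, the manifold $P(|8q-6|,(2q-1)^2)$ is obtained by longitudinal surgery on a hyperbolic knot in $S^1\times S^2$.
\end{prop}

The tetrahedral manifold with homology of order $9$ arises only from a three-strand spherical braid, which is a torus knot. The following is therefore what separates our results from a full classification of non-cyclic finite longitudinal surgeries. We do not answer it.

\begin{question}
Which knots have a prism manifold surgery with odd dual? Which knots give the tetrahedral and icosahedral manifolds with homology of order $81$ and $49$?
\end{question}

\subsection{Definitions and notation}\label{sec:notation}

\subsubsection{Prism manifolds}
Let $N$ be the orientable $I$--bundle over the Klein bottle $B$, and let $T=\bdry N$. Then $\pi_1(N)=\langle x,y\mid xyx^{-1}y\rangle$, and $\pi_1(T)$ is generated by $h=x^2$ and $y$. The $I$--bundle over the curve $y\subset B$ is an annulus $A_y$ that has boundary $2y$ and meets $x$ once.

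Write $N(r)$ for the Dehn filling along $r=ah+by$. Then $N(y)=N\cup V_0=S^1\times S^2$. Every other filling is spherical or $\R P^3\#\R P^3$, so it is an L-space, and its first homology has order $4|a|$. We have
\[
P(k,m)=N(mh+ky)=N\cup V .
\]
Orient the core $c$ of the solid torus $V$ so that $h=kc$ and $y=-mc$ in $H_1(V)$. The even classes form a cyclic group of order $2m$ generated by $c$.

The Seifert fibration with fiber $h$ has three exceptional fibers. One is $c$. The others are one-sided curves $x_1,x_2\subset B$ in the classes $x$ and $x+y$. Every one-sided simple closed curve in $B$ is isotopic to one of these, and any disjoint pair is isotopic to $x_1\cup x_2$.

\subsubsection{Spherical braids}\label{sec:braids}
In Sections~\ref{sec:homology}--\ref{sec:vary}, $J\subset S^1\times S^2$ is a knot with a longitudinal surgery to $Y=P(k,m)$. Let $K\subset Y$ be the surgery dual, $\nu(K)$ its neighborhood, $\mu$ its meridian, and $M$ its exterior.

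Ni and Vafaee \cite[Theorem 1.1]{nivafaee} show that a knot in $S^1\times S^2$ with an L-space surgery has fibered exterior. Such a knot is a closed spherical braid \cite{bbl}. Say $J$ has $n$ strands. Then $M$ fibers over the circle, and the fiber $F$ is a planar surface bounded by $n$ coherently oriented longitudes of $K$. We call these boundary circles {\em sheets}, and number them by $\Z/n$ in order along $\mu$.

We have $H_1(M)\cong\Z\oplus\Z/n$, with torsion generated by a sheet. The fibration gives a surjection $\theta\colon H_1(M)\to\Z$ with $\theta(\mu)=n$, so $\theta=n\lk(K,\cdot)$. It descends to a surjection $\theta\colon H_1(Y)\to\Z/n$ whose kernel is $\langle[K]\rangle\cong\Z/n$. Hence $4m=n^2$, and we write
\[
n=2w,\qquad m=w^2 .
\]
If $w=1$ then $J$ has two strands and is the $(2,1)$--torus knot. From now on $w\geq2$.

An arc in $F$ from sheet $i$ to sheet $j$, closed up in $\nu(K)$, is a loop with $\theta\equiv i-j\pmod n$. A knot made of an arc in $F$ and a meridional arc that advances $d>0$ sheets can be perturbed into the interior of $M$ so as to be transverse to all fibers and meet each $d$ times. We call the result a {\em $d$--braid} in $M$.

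\section{Constructing the knots}\label{sec:knots}

We use the exterior $W$ of the alternating chain link with three components. Martelli and Petronio \cite{magic} determine its non-hyperbolic fillings, and in their conventions:
\begin{itemize}
\item $W(\infty,\frac pq,\frac qp)=S^1\times S^2$;
\item $W(-1,\frac pq,\frac qp)$ is Seifert fibered over $S^2(2,|p+3q|,|3p+q|)$;
\item $W(-2,\frac pq,\frac qp)$ is Seifert fibered over $S^2(3,|p+2q|,|2p+q|)$;
\item the one-cusped filling $W(\frac pq,\frac qp)$ is hyperbolic unless $\frac pq$ or $\frac qp$ lies in $\{\infty,-3,-2,-1,0,1\}$.
\end{itemize}
Here the multiplicities are assumed non-zero. Both Seifert fibered spaces have first homology of order $(p-q)^2$.

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
A rational homology sphere obtained by longitudinal surgery on $S^1\times S^2$ bounds a rational homology ball, namely $S^1\times B^3$ with a $2$--handle attached. By Theorem~\ref{thm:lens} and \cite{choepark}, it remains to realize (2)--(4).

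Suppose surgery on a Berge-Gabai knot in $V_0$ changes the meridian from $y$ to $w^2h+k'y$. Gluing on a solid torus with meridian $y$ gives a surgery from $S^1\times S^2$ to $L(w^2,k')$. So if $L(w^2,k)\in\mathcal R$, then Theorem~\ref{thm:lens} provides such a knot with $k'\equiv\pm k^{\pm1}\pmod{w^2}$. Passing to its surgery dual, again a Berge-Gabai knot, exchanges the two meridians and so inverts $\pm k'$ modulo $w^2$. Homeomorphisms of $V_0$ change $k'$ to any integer congruent to $\pm k'$. Thus we may arrange that $k'=k$. Gluing on $N$ instead now gives a surgery from $N(y)=S^1\times S^2$ to $P(k,w^2)$.

Tetrahedral and icosahedral manifolds are determined by the order of their first homology. The exterior of the $(3,1)$--torus knot in $S^1\times S^2$ is Seifert fibered over $D^2(3,3)$. With respect to the fiber framing, $2$--surgery and $\frac29$--surgery give the manifolds in (3). The second is also a longitudinal surgery on a three-strand cable of this knot \cite{gordon}. Finally, $W(-2,-\frac34,-\frac43)$ is the manifold in (4).
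\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Take $W(-1,\frac pq,\frac qp)$ with $p=2-3q$.
\end{proof}

\section{Homology classes of the dual knots in prism manifolds}\label{sec:homology}

\subsection{Reidemeister torsion}
We compute one torsion in two ways. This is a standard source of surgery obstructions, used for lens spaces in \cite{kadokami}. See \cite{turaev} for the gluing formulas.

Let $\chi$ be a character of $H_1(Y)$. Write $\doteq$ for equality up to a factor $\pm\chi(g)$, where the sign and $g\in H_1(Y)$ are the same for all characters under consideration. Fox calculus gives
\begin{equation}\label{eq:N}
\tau^\chi(N)\doteq1\quad\text{if }\chi(y)=-1,\qquad\qquad
\tau^\chi(N)\doteq\frac{\chi(x)+1}{\chi(x)-1}\quad\text{if }\chi(y)=1,\ \chi(x)\neq1 .
\end{equation}

Choose $t\in H_1(M)$ with $\theta(t)=1$, and fix an $n$th root of unity $\zeta\neq1$. There are $n$ characters with $\chi(K)=\zeta$, and they take distinct values on $t$. They all restrict to the same local system on $F$, whose homology has dimension $n-2$ and lies in degree one. Let $\Phi$ be the action of the monodromy on this homology, and put $\Delta(z)=\det(1-z\Phi)$. Then $\tau^\chi(M)\doteq\Delta(\chi(t))$. Since $Y=M\cup\nu(K)=N\cup V$,
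\begin{equation}\label{eq:torsion}
\Delta(\chi(t))\doteq(\zeta-1)\,\tau^\chi(Y),\qquad\qquad
\tau^\chi(Y)\doteq\frac{\tau^\chi(N)}{\chi(c)-1}\quad\text{if }\chi(c)\neq1 .
\end{equation}

\subsection{Even and odd duals}

\begin{lemma}\label{lem:class}
If $K$ is even, then $[K]=\pm wc$. Moreover $\theta(c)$ has order $w$ in $\Z/n$, and $\theta(x_1)\equiv\theta(x_2)\equiv\pm1\pmod n$.
\end{lemma}

\begin{proof}
The class $[K]$ has order $2w$ in $\langle c\rangle\cong\Z/2w^2$. So $\langle[K]\rangle=\langle wc\rangle$, and $\theta(c)$ has order $w$.

Fix a faithful character of $\langle[K]\rangle$, with values $\zeta$ on $[K]$ and $\eta$ on $wc$. Each of its $n$ extensions $\chi$ has $\chi(y)=\eta^{-w}=-1$. By \eqref{eq:N} and \eqref{eq:torsion},
\[
\Delta(\chi(t))=\pm\frac{\zeta-1}{\eta-1}\sum_{i=0}^{w-1}\chi(g+ic)
\]
for some $g$. Expand both sides in the linearly independent functions $\chi\mapsto\chi(t)^j$, $0\leq j<n$. The classes $g+ic$ have distinct images under $\theta$, so every non-zero coefficient on the right has modulus $|\zeta-1|/|\eta-1|$. The constant coefficient on the left is $1$. Hence $\zeta=\eta^{\pm1}$ and $[K]=\pm wc$.

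The annulus $A_y$ shows that $\lk(x_i,c)\equiv\pm\frac1{2m}\pmod1$, with the same sign for $i=1,2$. Therefore $\lk(x_i,K)\equiv\pm\frac1n$.
\end{proof}

\begin{lemma}\label{lem:odd}
If $K$ is odd, then $Y$ is exceptional.
\end{lemma}

\begin{proof}
If $H_1(Y)$ were cyclic, an odd class would generate a subgroup of odd index. Since $\langle[K]\rangle$ has index $n$, the number $k=2\ell$ is even, and $w$ is odd.

Take $\zeta=-1$, and add a sheet to $t$ if necessary so that $t$ is even. Now $\Phi$ acts on the first homology of the double cover of $S^2$ branched at $n$ points, so it is an integral symplectic matrix. Thus $\Delta(z)=\sum a_iz^i$ has integer coefficients with $a_i=a_{n-2-i}$ and $a_{n-1}=0$.

Let $\epsilon$ be the character that is $-1$ on the odd classes and $1$ on the even ones. The characters with $\chi(K)=-1$ are the products $\epsilon\psi$ in which $\psi$ factors through $\theta$. Since $c$ and $[K]$ generate $H_1(Y)$, they are parametrized by the $n$th roots of unity $u=\chi(c)$. We have $\chi(y)=u^w$, and $\chi(t)=u^s$ for a fixed $s$ coprime to $n$.

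Suppose first that $u^w=-1$. Then $\Delta(u^s)\doteq\frac2{1-u}=1+u+\dots+u^{w-1}$. So every coefficient of the reduction of $\Delta$ modulo $z^w+1$ is $\pm1$. In particular $a_{w-1}=a_{w-1}-a_{n-1}=\pm1$.

Suppose next that $u^w=1$ and $u\neq1$. Then $\psi$ has odd order and $\psi(x)^2=u^k$, so $\chi(x)=-u^\ell$. Hence
\begin{equation}\label{eq:Q}
\Delta(u^s)\doteq\frac{2(1-u^\ell)}{(1+u^\ell)(1-u)}=Q(u),\qquad\text{where}\quad Q(u)=\sum_{j=0}^{\ell w-1}(-1)^{\lfloor j/\ell\rfloor}u^j .
\end{equation}

For $u=1$ we have $\chi=\epsilon$. The presentation $\langle x,y\mid xyx^{-1}y,\ x^{2m}y^k\rangle$ and Poincar\'e duality show that the $\epsilon$--twisted integral homology of $Y$ is $\Z/2$, $\Z/k$, $\Z/2$, $0$ in degrees $0$ to $3$. So $|\tau^\epsilon(Y)|=k/4$, and $|\Delta(1)|=\ell=Q(1)$.

Two integer polynomials that agree at all non-trivial $w$th roots of unity have values at $1$ that are congruent modulo $w$. Since $\ell\not\equiv-\ell\pmod w$, it follows that $\Delta(u^s)=\pm u^{s'}Q(u)$ in $\Z[u]/(u^w-1)$ for some $s'$.

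Regard both sides as functions on the set $\Z/w$ of exponents. The reduction of $\Delta$ is symmetric about the exponent $w-1$, where its coefficient is $\pm1$. The reduction of $Q$ is symmetric about $\frac{w-1}2$. It has no other center of symmetry, since it would then be invariant under a non-trivial translation, and $Q(1)=\ell$ would share a factor with $w$. So its coefficient at $\frac{w-1}2$ is $\pm1$. The exponents contributing to that coefficient are $j=\frac{aw-1}2$ with $a$ odd and $0<a<k$, and for these $\lfloor j/\ell\rfloor=\lfloor aw/k\rfloor$. Thus $\lambda(k,w)=\pm1$.
\end{proof}

\section{Klein bottles, level edges, and Scharlemann disks}\label{sec:klein}

Assume that $K$ is even. Isotope $B$ to minimize $b=|B\cap K|$, and suppose throughout this section that $b>0$. Then $b\geq2$. Label the points of $B\cap K$ by $\Z/b$ in order along $K$. Make $B$ transverse to $F$, with each sheet meeting each of the $b$ meridians $B\cap\bdry M$ once. Subject to this, minimize the number of components of $B\cap F$.

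The arcs of $B\cap F$ are {\em edges}, and their endpoints inherit labels. The pieces obtained by cutting $F$ along $B\cap F$ are {\em faces}, and the arcs of $\bdry F$ in their boundaries are {\em corners}. An edge is {\em level} if its two labels agree. A {\em Scharlemann disk} is a disk face with at least two corners, all running along the same arc of $K-B$.

\subsection{Counting faces}
The next lemma is a form of the usual search for Scharlemann cycles \cite{cgls}. For level edges on one-sided surfaces, compare \cite{lot}.

\begin{lemma}\label{lem:count}
There are two level edges, or there is a Scharlemann disk.
\end{lemma}

\begin{proof}
We first check that every disk face has at least two corners. A disk face with one corner would guide an isotopy of $K$ that reduces $b$. The boundary of a disk face with no corner is a two-sided curve in $B$. It is inessential, because essential two-sided simple curves in $B$ lift to the slopes $h$ and $y$, and neither is the meridian of $V$. As $Y$ is irreducible, a disk swap would then contradict minimality.

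Orient the boundaries of the faces by the orientation of $F$. Since the sheets are coherently oriented, we may assume that every corner raises the label by one. If a side of an edge is traversed from label $i$ to label $j$, let its {\em drop} be the representative of $i-j$ in $\{1,\dots,b\}$. The two drops of an edge sum to $2b$ if it is level and to $b$ otherwise.

For a face $f$, the sum of its drops minus its number of corners equals $b\,u(f)$ for an integer $u(f)\geq0$. If $u(f)=0$ then every drop is $1$, and so the corners on each component of $\bdry f$ run along a single arc of $K-B$.

There are $nb$ corners and $nb/2$ edges. If $L$ of the edges are level, then
\[
\sum_fu(f)=\tfrac{nb}2+L-n\qquad\text{and}\qquad\sum_f\chi(f)=2-n+\tfrac{nb}2 ,
\]
where $\chi$ now denotes Euler characteristic. So $\sum_f(\chi(f)-u(f))=2-L$. If $L<2$, then some face is a disk with $u(f)=0$.
\end{proof}

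\subsection{Level edges}
We use the following theorem of Gabai \cite[Theorem 1.8 and Corollary 2.4]{gabaiF}. Let $E$ be an atoroidal Haken manifold bounded by tori, and let $S\subset E$ be a Thurston norm minimizing surface disjoint from one boundary torus. Then $S$ remains norm minimizing in all but at most one Dehn filling of that torus.

\begin{lemma}\label{lem:level}
There is at most one level edge.
\end{lemma}

\begin{proof}
At both ends of a level edge, the coorientation of $F$ points the same way around the meridian. So the edge closes up to a one-sided curve in $B$. By Lemma~\ref{lem:class}, its endpoints lie on adjacent sheets. Closing it with the meridional arc between these sheets gives a $1$--braid in $M$.

Suppose there are two level edges. The closing arcs contain no other endpoints of edges, so we obtain disjoint $1$--braids $s_1,s_2$. Their exterior in $S^1\times S^2$ is $T^2\times I$. In $Y$ they are isotopic to $x_1\cup x_2$, so their exterior $Z$ is Seifert fibered over an annulus with one cone point of order $k$. Up to isotopy, the only non-separating annulus in $Z$ is $A=B\cap Z$.

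Orient $s_i$ as $x_i$. The integers $\theta(s_i)$ are $\pm1$ and are congruent modulo $n\geq4$, so they are equal. Since $A$ extends to a $2$--chain with boundary $2s_1-2s_2$, the algebraic intersection number $K\cdot A$ is zero. Also $K$ has infinite order in $H_1(Z)$, because $\lk(K,s_1)\neq0$.

Next we find a solid torus $U\subset T^2\times I$ containing $J$ whose exterior $E$ is fibered and atoroidal. An essential torus in the exterior of $J\subset T^2\times I$ can be made transverse to the fibers \cite{thurston}. It then meets each annulus fiber of $T^2\times I$ in circles that the monodromy permutes transitively. If these circles were essential in the annulus, the torus would cut $T^2\times I$ into two products, one of them missing $J$. So they bound disjoint disks, which sweep out a solid torus containing $J$. Its core is a braid with fewer strands. Repeating this gives $U$.

The surgery turns $U$ into a submanifold $U'\subset Z$ containing $K$. The torus $\bdry U'$ does not separate the two components of $\bdry Z$, and $Z$ is atoroidal, so $\bdry U'$ is compressible. It is incompressible in $E$, and $Z$ is irreducible. Hence $U'$ is a solid torus. Thus $T^2\times I$ and $Z$ are two different Dehn fillings of $E$ along $\bdry U$.

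The knot $K$ is homologous to a non-zero multiple of the core of $U'$, so this core also has algebraic intersection number zero with $A$. Tube $A$ to a surface in $E$ that misses $\bdry U$. Let $S$ be a norm minimizing surface in its homology class that also misses $\bdry U$. The class of $S$ has norm zero in both fillings. By Gabai's theorem, $S$ consists of annuli and tori.

Closed surfaces separate $Z$, and $[S]=[A]\neq0$ in $H_2(Z,\bdry Z)$. So $S$ contains an annulus that is non-separating in $Z$. Therefore $A$, and with it $B$, can be isotoped off $K$. This contradicts $b>0$.
\end{proof}

\subsection{Scharlemann disks}

\begin{lemma}\label{lem:sch}
If there is a Scharlemann disk, then $k=w-1$ and $c$ is isotopic in $Y$ to a $2$--braid in $M$.
\end{lemma}

\begin{proof}
Regard $V$ as $Y$ cut open along $B$, so that $T$ doubly covers $B$. The Scharlemann disk $\sigma\subset V$ has $\ell\geq2$ corners along a properly embedded arc $\kappa\subset K$. Its edges form a graph $\Theta\subset T$ with vertex set $\bdry\kappa$. In the first step we ignore the other arcs of $K$.

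\smallskip
{\em The solid torus around $\sigma$.}
The graph $\Theta$ embeds in $B$, so it is disjoint from its image under the deck transformation, which fixes $h$ and negates $y$. Hence $\Theta$ lies in a disk, or in an annulus whose core $\gamma$ is $h$ or $y$. In the first case, a neighborhood of the union of the disk, $\kappa$, and $\sigma$ would be a punctured lens space of order $\ell$ inside $V$. So $\Theta$ lies essentially in an annulus $A$, and its edges fall into two parallel families.

Let $V'$ be a regular neighborhood of $A\cup\kappa\cup\sigma$ in $V$. Its frontier $A'$ is an annulus with non-meridional boundary, so $A'$ is boundary parallel. The parallelism is not through $V'$, because $H_1(V',A)\cong\Z/\ell$. Therefore $V'$ is a solid torus isotopic to $V$, and $\gamma=\pm\ell c$. Thus $\ell=k$ if $\gamma=h$, and $\ell=w^2$ if $\gamma=y$.

Each edge forms a loop with $\kappa$. The classes of these loops in $H_1(V)$ take two values that differ by $\ell c$, and they sum to zero. So the values are $pc$ and $-qc$, with $p,q>0$ and $p+q=\ell$.

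Lift $\sigma$ to the infinite cyclic cover of $V$, and let the {\em height} of a corner be the index of the lift of $\kappa$ along which it runs. The group $\pi_1(V')\cong\Z$ has a presentation whose generators are $\gamma$ and a loop through $\kappa$, and whose relator is $\bdry\sigma$. The abelianized Fox derivative of the relator with respect to the second generator is the sum of $z^{\text{height}}$ over the corners. As the Alexander polynomial of $\Z$ is trivial, this sum is $(z^\ell-1)/(z-1)$ up to a unit. So we may take the heights to be $0,1,\dots,\ell-1$.

\smallskip
{\em The value of $k$.}
After shifting the numbering of the sheets, the corner of height $i$ lies on sheet $-i\,\theta(c)$. Distinct corners lie on distinct sheets and $\theta(c)$ has order $w$, so $\ell\leq w$. Hence $\gamma=h$ and $\ell=k$, and $k<w$ because $k$ is coprime to $w$.

By Theorem~\ref{thm:realize}, $L(w^2,k)$ bounds a rational homology ball. Let $w^2/k=[a_1,\dots,a_r]^-$ be the negative continued fraction with all $a_i\geq2$. Lisca shows that $\sum(a_i-3)\geq-3$ for both orientations of such a lens space, and that the two sums add up to $-2$ \cite[Theorem 6.4 and Lemma 2.6]{lisca}. So $\sum(a_i-3)\leq1$. Since $r\leq k$, this gives $w^2/k<a_1\leq k+3$. Therefore $k=w-1$.

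Now $-\theta(c)\equiv k\,\theta(c)\equiv\theta(h)\equiv\pm2\pmod n$. The corners therefore lie on every second sheet in order of height. In particular the corners of heights $0$ and $\ell-1$ are neighbors around $\kappa$.

\smallskip
{\em The core.}
Along $\bdry\sigma$ the height changes by $+p$ or $-q$. The corner of height $0$ is entered by an edge of the second kind and left by one of the first. For the corner of height $\ell-1$ it is the other way around. So the strip of $\bdry\nu(\kappa)$ between these two corners opens, at both ends, between edges of different families. That is, it opens into regions of $A-\Theta$ that touch $\bdry A$.

It follows that $A'$ contains a proper arc running once along $\kappa$. Close it with an arc in $A$. This gives a curve on $\bdry V'$ whose intersection number with $h$ is $0$ or $\pm1$, and whose class is $\pm pc$ modulo $h$. A curve of $T$ with such an intersection number is $0$ or $\pm y$ modulo $h$. Since $0<p<\ell$, we conclude that $p\equiv\pm w^2\equiv\pm1\pmod\ell$.

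Say $p=1$; the case $q=1$ is symmetric. Then the second family consists of a single edge, and $\sigma$ cancels the corresponding $1$--handle of $V'$. So for an edge $e$ of the first family, $e\cup\kappa$ is a core of $V'$. The endpoints of $e$ are two sheets apart. Replacing $\kappa$ by a corner together with a meridional arc gives the required $2$--braid.
\end{proof}

\section{Varying the prism manifold: A proof of Theorem~\ref{thm:even}}\label{sec:vary}

In the situation of Lemma~\ref{lem:sch} we drill out the $2$--braid and refill along nearby slopes. Comparing $K$ with a model knot in all of these manifolds will show that $K$ is the model.

\subsection{Knots of small genus}
For a knot $K$ in a rational homology sphere, let $\|K\|$ be the Thurston norm of the rational cohomology class on its exterior that takes the value $1$ on the meridian. This is twice the rational genus. A knot in an L-space $Y$ is {\em Floer simple} if $\dim\HFK(Y,K)=|H_1(Y)|$, with coefficients in $\Z/2$. We use two results from \cite{niwu}.
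\begin{itemize}
\item A Floer simple knot in an L-space minimizes $\|\cdot\|$ in its homology class \cite[Theorem 1.2]{niwu}.
\item The Alexander gradings of $\HFK(Y,K)$ lie in an interval of length $1+\|K\|$ \cite[Theorem 2.2]{niwu}.
\end{itemize}
The argument for the next lemma is due to Rasmussen \cite{rasmussen} and Hedden \cite{hedden}. We repeat it because our knots do not generate homology.

\begin{lemma}\label{lem:floer}
A knot $K$ in an L-space with $\|K\|<1$ is Floer simple.
\end{lemma}

\begin{proof}
In a fixed $\mathrm{Spin}^c$ structure the Alexander gradings differ by integers, so $\HFK$ is supported in two consecutive gradings, say as $C_0\oplus C_1$. In a reduced model of the knot Floer complex, the vertical differential maps $C_1$ to $C_0$ and the horizontal differential maps $C_0$ to $C_1$. Each has one-dimensional homology. So the two spaces have dimensions $j$ and $j+1$ in some order, and both maps have rank $j$. The composite on the larger space is a surjection followed by an injection, so it has rank $j$. But $\bdry^2=0$ forces this composite to vanish. Hence $j=0$.
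\end{proof}

We also use a theorem of Baker and Taylor \cite[Theorem 1.1]{bakertaylor}. Let $E$ be a compact, connected, orientable, irreducible $3$--manifold bounded by tori that is neither $T^2\times I$ nor a cable space. For all but finitely many fillings of a given boundary torus, the following holds for every first cohomology class $\phi$ of the filling: the Thurston norm of $\phi$ equals that of its restriction to $E$, minus the absolute value of $\phi$ on the core of the filling.

\subsection{Comparison with a model knot}

\begin{prop}\label{prop:model}
Suppose that $K$ is even, $k=w-1$, and $c$ is isotopic in $Y$ to a $2$--braid $C$ in $M$. Then $K$ is isotopic into $T$.
\end{prop}

\begin{proof}
Identify the exterior of $C$ in $Y$ with $N$, so that $K\subset N$. Since $\lk(K,C)=\pm\frac2n$, the knot $K$ meets $A_y$ algebraically $\pm2w$ times. After orienting $K$, we have $[K]=wh+\delta y$ in $H_1(N)$ with $\delta\in\{0,1\}$. In $H_1(Y)$ this class is $(w^2-w-\delta w^2)c$. Since $w=k+1\geq3$, Lemma~\ref{lem:class} forces $\delta=1$.

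Let $\beta\subset T$ be a simple closed curve of slope $wh+y$, and let $K_0$ be $\beta$ pushed into $N$. Then $K$ and $K_0$ are homologous in $N$, and hence in every filling $N(r)$. Let $E$ and $E_0$ be their exteriors in $N$. The manifold $E$ is fibered, with fiber $F$ punctured twice. The manifold $E_0$ is the union, along a torus, of a copy of $N$ and the product of a pair of pants with $\beta$. Both are irreducible. Neither is $T^2\times I$ or a cable space, because $N$ is not a solid torus and neither knot is an exceptional fiber of $N$.

For $\rho\in\R$, let $\phi_\rho$ be the real cohomology class on either exterior that is $1$ on the meridian of the knot and $0$ on $h+\rho y\in H_1(T;\R)$. It depends affinely on $\rho$, and the annulus $A_y$ shows that $|\phi_\rho(y)|=w$. Let $f(\rho)$ and $f_0(\rho)$ be its Thurston norms in $E$ and $E_0$. These are continuous functions. The piece $N$ of $E_0$ contributes nothing to the norm, so
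\[
f_0(\rho)=|\phi_\rho(\beta)|=w\,|1-w\rho| .
\]
The meridian of $C$ corresponds to $\rho_0=(w-1)/w^2\in(0,\frac1w)$. The class $n\phi_{\rho_0}$ is the fibration of $E$, whose fiber has Euler characteristic $-n$. So
\[
f(\rho_0)=1=f_0(\rho_0).
\]
A fibered class lies in the cone over the interior of a top-dimensional face of the norm ball \cite{thurston}. Thus $f$ is affine near $\rho_0$.

For a slope $r=ah+a'y$ with $a>0$, put $\rho=a'/a$. The class $\phi_\rho$ takes the value $\pm w/a$ on the core of the filling. By the theorem of Baker and Taylor, for all but finitely many $r$ we have
\begin{equation}\label{eq:fill}
\|K\|=f(\rho)-\frac wa\qquad\text{and}\qquad\|K_0\|=f_0(\rho)-\frac wa\qquad\text{in }N(r).
\end{equation}

We claim that $K_0$ is Floer simple in $N(r)$ whenever $0\leq\rho\leq\frac1w$. In $N(\beta)$ it is an unknot. In $N(h)$ it is isotopic to the core of the filling, so $\|K_0\|=0$ and Lemma~\ref{lem:floer} applies. The slopes $h$ and $\beta$ have distance one, and every slope between them is reached by repeatedly adding slopes $r,r'$ of distance one. Under this operation $|H_1(N(r))|=4a$ is additive. By the surgery exact triangle \cite{os,gw}, $\dim\HFK$ is subadditive. Since $\dim\HFK\geq|H_1|$ always holds, the claim follows by induction.

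By the claim and \eqref{eq:fill}, $f\geq f_0$ on a dense subset of $[0,\frac1w]$, and hence on all of it. The two functions agree at $\rho_0$ and are affine near it, so they agree near $\rho_0$. Let $\rho_1\in(\rho_0,\frac1w]$ be largest such that $f=f_0$ on $[\rho_0,\rho_1]$. Then $f(\rho_1)<1$.

Suppose that $\rho_1<\frac1w$. For all but finitely many rational $\rho$ near $\rho_1$, the knot $K$ has $\|K\|<1$ in $N(r)$. By Lemma~\ref{lem:floer} it is Floer simple, so $\|K\|\leq\|K_0\|$. Then \eqref{eq:fill} gives $f\leq f_0$ near $\rho_1$, contrary to the choice of $\rho_1$. We conclude that
\[
f(1/w)=f_0(1/w)=0 .
\]

A multiple of $\phi_{1/w}$ is therefore dual to a union of annuli and tori in $E$, whose boundary on $T$ has slope $\beta$. One of the annuli has non-zero algebraic intersection with $\mu$. Since $K$ has infinite order in $H_1(N)$, this annulus runs from $\bdry\nu(K)$ to $T$. Since $[K]=[\beta]$, it meets $\bdry\nu(K)$ in a longitude. So it guides an isotopy of $K$ to $\beta$.
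\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We may assume $w\geq2$. Suppose that $K$ cannot be isotoped off $B$. By Lemmas~\ref{lem:count} and \ref{lem:level} there is a Scharlemann disk. Lemma~\ref{lem:sch} and Proposition~\ref{prop:model} then isotope $K$ into $T$, which is disjoint from $B$. This is a contradiction.

So we may take $K\subset V$. The dual surgery turns $V$ into a manifold $V'$ with $N\cup V'=S^1\times S^2$. The torus $T$ compresses in $S^1\times S^2$ but not in $N$. Hence $V'$ is the connected sum of a solid torus and a closed manifold $X$, and $S^1\times S^2=N(r)\#X$ for some slope $r$. No filling of $N$ is $S^3$, so $X=S^3$ and $r=y$. Thus $V'=V_0$, and $J$ is a knot of winding number $w$ in $V_0$ with a longitudinal surgery to the solid torus $V$. That is, $J$ is a Berge-Gabai satellite.
\end{proof}

\end{document}
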